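\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Qo{\mathbb{Q}_{\mathrm{odd}}}
\newcommand\HS{\mathcal{S}_2}
\newcommand\B{\mathcal{B}}
\newcommand\K{\mathcal{K}}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\gam{\gamma}
\newcommand\Gam{\Gamma}
\newcommand\om{\omega}
\newcommand\sig{\sigma}
\newcommand\eps{\varepsilon}
\newcommand\sbt{\subset}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}

\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

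\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}

\newenvironment{enumerate-roman}
{\begin{enumerate}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\addtolength{\itemsep}{5pt}}
{\end{enumerate}}

\begin{document}

\title[Phase retrieval from arbitrarily sparse samples]
{Phase retrieval from arbitrarily sparse \\ samples of the spectrogram}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a nondecreasing function $\Phi(r)$ that tends to infinity, however
slowly, we construct a smooth window $g$ and a uniformly discrete set
$\Lambda \subset \mathbb{R}^{2d}$ with at most $\Phi(r)$ points of norm
$\le r$, such that every $f \in L^2(\mathbb{R}^d)$ is determined up to a
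constant phase by the magnitudes $|V_g f(\lambda)|$, $\lambda \in \Lambda$,
of its short-time Fourier transform. All mixed states can be determined
in this way if and only if $\int_1^\infty \Phi(r)^2 r^{-3}\,dr = \infty$,
and in this case there is a Schwartz window.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
The short-time Fourier transform of $f \in L^2(\R^d)$ with respect to a
window $g \in L^2(\R^d)$ is the function
\begin{equation}
V_g f(z) = \ip{f}{\pi(z) g}, \qquad
(\pi(z) g)(t) = e^{2 \pi i \om \cdot t} g(t-x),
\end{equation}
of $z = (x,\om) \in \R^{2d}$, and $|V_g f|^2$ is the \emph{spectrogram}
of $f$. Let $\Lam \sbt \R^{2d}$. We say that the pair $(g,\Lam)$
\emph{does phase retrieval} if any two functions $f,h \in L^2(\R^d)$
whose spectrograms agree on $\Lam$ satisfy $f = ch$ for a constant $c$
of modulus one.

How small can such a set $\Lam$ be? We measure its size by the
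counting function
\begin{equation}
n_\Lam(r) := \# \{ \lam \in \Lam : |\lam| \le r \}.
\end{equation}
We also call $\Lam$ \emph{$a$-separated} if its points are at mutual
distances at least $a$, and \emph{uniformly discrete} if this holds
for some $a>0$.

Grohs and Liehr \cite{GL22} showed that a lattice in $\R^2$ never does
phase retrieval, whatever the window and the density (see also
\cite{AW22}, \cite{GL23}). For irregular sets the situation is better.
It was proved in \cite{GLR23} that the Gaussian window on $\R$ does
phase retrieval on suitable unions of three perturbed lattices, of any
total density greater than $12$, and the problem of finding the possible
densities was raised there. Other sampling sets for the Gaussian
are studied in \cite{CLS25}, and the density needed when several
windows are used is studied in \cite{SZ26}. Recently de Dios Pont,
Greilhuber, Liehr and Taylor \cite{DGLT26} proved that uniformly discrete
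sets are possible: in every dimension, such a set exists for each window
which is the product of a Gaussian and a polynomial.

For the Gaussian on $\R$, no set with $n_\Lam(r) = o(r^2)$ can do phase
retrieval. Indeed, by Lindel\"of's theorem on entire functions there is then
a nonzero $f$ such that $V_g f$ vanishes on $\Lam$. We know of no
earlier example, with any window, in which $n_\Lam(r) = o(r^2)$. As
phase retrieval in finite dimensions requires a redundant system of
vectors, one might expect that some positive density is always necessary.

\subsection{}
In this paper we prove that no lower bound on the growth of $n_\Lam$
holds at all, even for sets whose points are far apart.

\begin{thm}
\label{thm:A}
Let $a>0$, and let $\Phi : [0,\infty) \to [0,\infty)$ be a nondecreasing
unbounded function. There exist a nonnegative smooth function $g$ on
$\R^d$, integrable together with all its derivatives, and an
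$a$-separated set $\Lam \sbt \R^{2d}$ with $n_\Lam(r) \le \Phi(r)$ for
all $r$, such that $(g,\Lam)$ does phase retrieval.
\end{thm}

It is natural to ask the same question for operators. If $A$ is a
bounded operator on $L^2(\R^d)$, we put
\begin{equation}
Q_g A(z) := \ip{A \pi(z) g}{\pi(z) g}.
\end{equation}
Let $f \otimes f$ denote the operator $\varphi \mapsto \ip{\varphi}{f} f$.
Then $Q_g(f \otimes f)$ is the spectrogram of $f$. We will see that
for the pair in \thmref{thm:A}, the values of $Q_g A$ on $\Lam$
determine every operator $A$ of finite rank.

A \emph{mixed state} is a positive operator of trace one. The windows
for which all mixed states are determined by $Q_g A$ on the whole of
$\R^{2d}$ are described in \cite{KLSW12}. In contrast with
\thmref{thm:A}, the recovery of mixed states from samples does require a
minimal growth of $n_\Lam$. We find it exactly, and it turns out not
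to depend on the dimension.

\begin{thm}
\label{thm:B}
Let $\Phi : [0,\infty) \to [0,\infty)$ be nondecreasing, and consider
the condition
\begin{equation}
\label{eq:div}
\int_1^\infty \frac{\Phi(r)^2}{r^3} \, dr = \infty.
\end{equation}
\begin{enumerate-roman}
\item \label{it:B1}
If \eqref{eq:div} holds, then for any $a>0$ there exist a nonnegative
Schwartz function $g$ and an $a$-separated set $\Lam \sbt \R^{2d}$ with
$n_\Lam \le \Phi$, such that every Hilbert--Schmidt operator $A$, and in
particular every mixed state, is determined by the values of $Q_g A$ on
$\Lam$.
\item \label{it:B2}
If \eqref{eq:div} fails, then for every $g \in L^2(\R^d)$ and every
$\Lam \sbt \R^{2d}$ with $n_\Lam \le \Phi$, there are two distinct
mixed states $A_1, A_2$ such that $Q_g A_1 = Q_g A_2$ on $\Lam$.
\end{enumerate-roman}
\end{thm}

For example, the growth $r (\log r)^{-p}$ suffices for mixed states if
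and only if $p \le 1/2$. Both \thmref{thm:A} and
\thmref{thm:B}\ref{it:B1} hold in the stronger form where finitely many
arbitrary points may be deleted from $\Lam$. The results concern uniqueness
only, and we make no claim about stability. We do not know whether the
window in \thmref{thm:A} can be a Schwartz function.

\subsection{}
Our method is adapted from Lev's construction \cite{Lev25} of complete
systems of uniformly discrete translates in $L^p(\R)$, which in turn
builds on \cite{Lan64} and \cite{AAG08}. Its idea is that Landau's
uniqueness theorem applies to a dense family of generators with periodic
spectral gaps, and that a category argument then yields a single
generator for which the gaps have closed up. Here the generator has to be
of the special form $g \otimes g$, so its Fourier transform cannot be
prescribed. We therefore create gaps in one direction only, and use a dense
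family of parallel lines. This gives \thmref{thm:B}\ref{it:B1}. For
\thmref{thm:A} we need a further ingredient, a recurrence relation between
distant groups of samples (\secref{sec:sparse}).

A connection between phase retrieval and completeness of translates
was developed in \cite{GLS22} for restricted classes of signals, and the
analogy with \cite{Lev25} was noted in \cite{GLR23}. Landau's theorem was
used in \cite{BHW95} to obtain sparse complete Gabor systems. Discrete
translates of operators, not required to be of rank one, were considered in
\cite{DSV23}.


\section{Preliminaries}

This section collects the notation and the two classical theorems on
which the proofs rely. The Fourier transform is normalized by
$\ft{f}(\xi) = \int f(t) e^{-2\pi i \xi \cdot t} dt$, and $e_1$ is the
first coordinate vector in $\R^d$.

\subsection{}
Let $\HS$ be the Hilbert space of Hilbert--Schmidt operators on
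$L^2(\R^d)$. If $A \in \HS$ has kernel $k(t,s)$, we define
\begin{equation}
\wt{A}(y,\xi) := \int_{\R^d} k(t,t-y) e^{-2\pi i \xi \cdot t} \, dt,
\end{equation}
the integral being understood in the $L^2$ sense. The map
$A \mapsto \wt{A}$ is unitary from $\HS$ onto $L^2(\R^{2d})$. For
$A = g \otimes g$ it gives the \emph{ambiguity function}
\begin{equation}
W_g(y,\xi) := \int_{\R^d} g(t) \overline{g(t-y)} e^{-2\pi i \xi \cdot t} \, dt.
\end{equation}
This function is continuous, and $W_g$ depends continuously, in the uniform
norm, on $g \in L^2(\R^d)$.

Note that $Q_g A(z)$ is the inner product in $\HS$ of $A$ and
$\pi(z)g \otimes \pi(z)g$. Since
$W_{\pi(z) g}(y,\xi) = e^{2\pi i (\om \cdot y - x \cdot \xi)} W_g(y,\xi)$,
it follows that
\begin{equation}
\label{eq:qft}
Q_g A(x,\om) = \iint \wt{A}(y,\xi) \, \overline{W_g(y,\xi)} \,
e^{-2\pi i (\om \cdot y - x \cdot \xi)} \, dy \, d\xi.
\end{equation}
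Thus, up to a linear change of variables, $Q_g A$ is the Fourier
transform of the integrable function $\wt{A} \cdot \overline{W_g}$.

\subsection{}
A sequence of pairwise disjoint bounded intervals $I_j \sbt [0,\infty)$
is called \emph{long} if
\begin{equation}
\label{eq:long}
\sum_j \frac{|I_j|^2}{1 + \dist(0,I_j)^2} = \infty.
\end{equation}
The first theorem that we need is Beurling's gap theorem.

\begin{thm}[{see \cite[Section VII.A]{Koo88}}]
\label{thm:gap}
Let $\mu$ be a finite complex measure on $\R$ which vanishes on a long
sequence of open intervals. If $\ft{\mu}$ vanishes on some interval of
positive length, then $\mu = 0$.
\end{thm}

The second is the case of density zero in the Beurling--Malliavin theorem.

\begin{thm}[{\cite{BM67}, see also \cite[Section 4.7]{OU16}}]
\label{thm:bm}
Let $\Sigma \sbt [0,\infty)$ be a locally finite set. Assume that there is no
$c>0$ for which some long sequence of intervals satisfies
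$\#(\Sigma \cap I_j) \ge c |I_j|$ for all $j$. Then for every $\eps>0$
there is a nonzero $h \in L^2(-\eps,\eps)$ such that $\ft{h}$ vanishes
on $\Sigma$.
\end{thm}


\section{Landau's construction in the time-frequency space}

\subsection{}
From now on $a$ is a fixed positive integer, which entails no loss of
generality in our theorems. We write $\om_1$ for the first frequency
coordinate of a point $z = (x,\om)$, and $e := (0,e_1) \in \R^{2d}$ for
the corresponding unit vector.

\begin{definition}
We denote by $\B$ the linear space of continuous functions $F$ on $\R^{2d}$
with the following property: for each $z$, the function
$\tau \mapsto F(z + a \tau e)$, $\tau \in \R$, is the Fourier transform
of a finite measure whose support is compact and disjoint from
$\Z + \frac12$.
\end{definition}

The mechanism behind Landau's theorem \cite{Lan64} is that the zeros of
such a function propagate along arithmetic progressions.

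\begin{lem}
\label{lem:prop}
Let $F \in \B$ and $z \in \R^{2d}$. If $F(z + ane) = 0$ for all the
integers $n$ lying in a long sequence of open intervals, then
$F(z + ane) = 0$ for every $n \in \Z$.
\end{lem}

\begin{proof}
Write $F(z + a\tau e) = \ft{\nu}(\tau)$, and choose $\delta>0$ such that
$\supp(\nu)$ is at distance at least $2\delta$ from $\Z + \frac12$. Let
$\psi$ be any Schwartz function with $\supp(\ft{\psi}) \sbt [-\delta,\delta]$.
Then $v := \ft{\nu} \cdot \psi$ is a Schwartz function, and $\ft{v}$
vanishes on $\Z + \frac12 + (-\delta,\delta)$. Consider the finite measure
$\mu$ with mass $v(n)$ at each integer $n$. By Poisson's formula,
$\ft{\mu}(y) = \sum_{m \in \Z} \ft{v}(y+m)$, so $\ft{\mu}$ vanishes near
$y = \frac12$. \thmref{thm:gap} implies that $v(n)=0$ for all $n \in \Z$.
It remains to note that for any given $n$ we may take $\psi(n) \ne 0$.
\end{proof}

\subsection{}
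Let $\Qo$ be the set of rational numbers with odd denominator. The sets
$\Qo$ and $\Qo + \frac12$ are disjoint, dense in $\R$, and invariant under
integer translations. They appear in the next statement only for the
purposes of \secref{sec:sparse}.

\begin{prop}
\label{prop:landau}
Let $\Phi$ be a nonnegative nondecreasing function satisfying \eqref{eq:div}.
There is a set $\Gam = \Gam^+ \cup \Gam^-$ in $\R^{2d}$ such that:
\begin{enumerate-roman}
\item \label{it:L1}
$\Gam$ is $a$-separated and $n_\Gam \le \Phi$;
\item \label{it:L2}
$\om_1 \in \Qo$ at the points of $\Gam^+$, and $\om_1 \in \Qo + \frac12$ at
the points of $\Gam^-$;
\item \label{it:L3}
if $F \in \B$ vanishes at all but finitely many points of $\Gam^+$, or at
all but finitely many points of $\Gam^-$, then $F = 0$.
\end{enumerate-roman}
\end{prop}

\begin{proof}
For $j \ge 1$ let $c_j := \Phi(2^j) - \Phi(2^{j-1})$ and
$m_j := \min \{ \lfloor c_j \rfloor, 2^{j-1} \}$. Condition \eqref{eq:div}
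says that the sequence
\[
2^{-j} \Phi(2^j) = 2^{-j} \Phi(1) + \sum_{i=1}^{j} 2^{-(j-i)} \cdot 2^{-i} c_i
\]
is not in $\ell^2$. By Young's inequality $\{2^{-j} c_j\}$ is not in
$\ell^2$ either, and hence $\sum (2^{-j} m_j)^2 = \infty$. We may therefore
split the positive integers into disjoint sets $N_1, N_2, \dots$ such that
\begin{equation}
\label{eq:split}
\sum_{j \in N_l} (2^{-j} m_j)^2 = \infty, \quad l = 1,2,\dots.
\end{equation}
Let $I_j := (2^j - \frac12, 2^j + m_j - \frac12)$. This interval contains
exactly $m_j$ integers, and by \eqref{eq:split} the sequence
$\{I_j\}$, $j \in N_l$, is long for each $l$.

Next we choose points $z_1, z_2, \dots$ in the slab
$\{0 \le \om_1 \le a\} \sbt \R^{2d}$. We require that $\om_1 \in \Qo$ for
odd $l$, that $\om_1 \in \Qo + \frac12$ for even $l$, and that each of
these two subsequences be dense in the slab. Define
\begin{equation}
\Gam_l := \{ z_l + ane : n \in I_j \cap \Z, \; j \in N_l \},
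\end{equation}
and let $\Gam^+$ and $\Gam^-$ be the unions of the sets $\Gam_l$ over the odd
and the even indices $l$ respectively. Then \ref{it:L2} holds.

Integers from different intervals $I_j$ differ by at least $2$. Hence the
$\om_1$-coordinates of any two points of $\Gam$ differ by at least $a$. We
also have $|z_l + ane| \ge n$, so that
$n_\Gam(r) \le \sum_{2^j \le r} m_j \le \Phi(r)$. This proves \ref{it:L1}.

Finally, let $F \in \B$ vanish at all but finitely many points of $\Gam^+$.
A long sequence stays long when finitely many intervals are discarded, so
by \lemref{lem:prop} the function $F$ vanishes on $z_l + a\Z e$ for every
odd $l$. The union of these progressions is dense in $\R^{2d}$, hence $F=0$.
The same argument applies to $\Gam^-$.
\end{proof}


\section{Recovery of Hilbert--Schmidt operators}
\label{sec:hs}

\subsection{}
We now introduce the windows to which \propref{prop:landau} applies. Let
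\begin{equation}
E := \{ t \in \R^d : \dist(a t_1, \Z) < \tfrac14 \}.
\end{equation}
The difference set $E - E = \{ y : a y_1 \notin \Z + \frac12 \}$ has
full measure in $\R^d$.

\begin{definition}
We denote by $J$ the cone of nonnegative smooth functions whose support is
a compact subset of $E$. For $g \in J$ we put $Y(g) := \{g>0\} - \{g>0\}$.
\end{definition}

If $g \in J$ and $y \in Y(g)$, then $W_g(y,\cdot)$ is the Fourier transform
of a nonzero function of compact support, and so it is real-analytic and
not identically zero. Hence
\begin{equation}
\label{eq:nonzero}
W_g \ne 0 \quad \text{a.e.\ on } Y(g) \times \R^d, \qquad g \in J.
\end{equation}

\begin{lem}
\label{lem:inB}
If $A \in \HS$ and $\varphi, \psi \in J$, then the function
$F(z) = \ip{A \pi(z) \varphi}{\pi(z) \psi}$ belongs to $\B$.
\end{lem}

\begin{proof}
The function $F$ is continuous. If $k$ is the kernel of $A$, then
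\[
F(z + a\tau e) = \iint k(t,s) \varphi(s-x) \psi(t-x)
e^{-2\pi i \om \cdot (t-s)} e^{-2\pi i \tau a (t_1 - s_1)} \, dt \, ds.
\]
The integrand is integrable, and vanishes unless $t-s$ lies in
$\supp(\psi) - \supp(\varphi)$. This is a compact subset of $E-E$, so
$a(t_1-s_1)$ is confined to a compact set disjoint from $\Z + \frac12$.
\end{proof}

\subsection{}
Let $\K \sbt \HS$. We say that $g$ \emph{detects $\K$ on $\Lam$} if for
each $A \in \K$ there is $\lam \in \Lam$ with $Q_g A(\lam) \ne 0$. Fix an
orthonormal basis $\{H_i\}$ in $\HS$ and let
\begin{equation}
\label{eq:kj}
\K_j := \{ A \in \HS : \|A\|_{\HS} \le 1, \;
\max_{i \le j} |\ip{A}{H_i}| \ge 1/j \}.
\end{equation}
These sets are weakly compact and do not contain $0$. Every operator of
norm one in $\HS$ belongs to $\K_j$ for all large $j$.

\begin{lem}
\label{lem:open}
Let $\K \sbt \HS$ be weakly compact and $\Lam \sbt \R^{2d}$. The windows
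which detect $\K$ on $\Lam$ form an open set in $L^2(\R^d)$.
\end{lem}

\begin{proof}
Let $g_i \to g$ in $L^2(\R^d)$, and let $A_i \in \K$ satisfy
$Q_{g_i} A_i = 0$ on $\Lam$. Passing to a subsequence, we may assume that
$A_i \to A \in \K$ weakly. For each $\lam$, the operators
$\pi(\lam) g_i \otimes \pi(\lam) g_i$ converge in the norm of $\HS$ to
$\pi(\lam) g \otimes \pi(\lam) g$. Hence $Q_g A = 0$ on $\Lam$.
\end{proof}

\begin{lem}
\label{lem:eta}
Let $\K \sbt \HS$ be weakly compact, and let $Z \sbt \R^{2d}$ and
$\Delta \sbt \R^d$ be measurable. Assume that for no $A \in \K$ does
$\wt{A}$ vanish a.e.\ on $Z \cup ((\R^d \setminus \Delta) \times \R^d)$.
Then there is $\eta \in J$ such that for no $A \in \K$ does $\wt{A}$ vanish
a.e.\ on $Z \cup ((Y(\eta) \setminus \Delta) \times \R^d)$.
\end{lem}

\begin{proof}
Take $\eta_l \in J$ such that the sets $\{\eta_l > 0\}$ increase to $E$.
Then $Y(\eta_l)$ increases to $E-E$, a set of full measure. The operators
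$A \in \K$ for which $\wt{A} = 0$ a.e.\ on
$Z \cup ((Y(\eta_l) \setminus \Delta) \times \R^d)$ form a weakly compact
set. These sets decrease with $l$ and have empty intersection, so one of
them is empty.
\end{proof}

\subsection{}
The category argument that follows is modelled on \cite[Section 4]{Lev25}.
The use of nonnegative perturbations is as in \cite[Section 4]{LT25}.

\begin{proof}[Proof of \thmref{thm:B}\ref{it:B1}]
Let $\Lam$ be the set $\Gam$ from \propref{prop:landau}, and let $X$ be the
closure of $J$ in the Schwartz space. This is a complete metric space of
nonnegative functions. For $j \ge 1$ and a finite set $S \sbt \Lam$, let
$G(j,S)$ consist of those $g \in X$ which detect $\K_j$ on
$\Lam \setminus S$. By \lemref{lem:open} it is an open subset of $X$.

To prove that it is dense, apply \lemref{lem:eta} with $\K = \K_j$ and with
$Z$ and $\Delta$ empty. We obtain a function $\eta \in J$. Given $g_0 \in J$
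and $\eps>0$, let $g := g_0 + \eps \eta$. Then $g \in J$ and
$Y(g) \supset Y(\eta)$. Suppose that $A \in \HS$ and that $Q_g A = 0$ on
$\Lam \setminus S$. By \lemref{lem:inB} and \propref{prop:landau}\ref{it:L3},
the function $Q_g A$ vanishes identically. It then follows from
\eqref{eq:qft} and \eqref{eq:nonzero} that $\wt{A} = 0$ a.e.\ on
$Y(\eta) \times \R^d$, and therefore $A \notin \K_j$. So $g \in G(j,S)$.
Since $g_0 \in J$ and $\eps > 0$ were arbitrary, $G(j,S)$ is dense.

By Baire's theorem there is a function $g$ belonging to all the countably
many sets $G(j,S)$. For this $g$, no nonzero $A \in \HS$ can satisfy
$Q_g A = 0$ at all but finitely many points of $\Lam$. As $Q_g$ is linear,
this is what we had to prove.
\end{proof}


\section{Recovery of finite rank operators}
\label{sec:sparse}

We will deduce \thmref{thm:A} from the following statement.

\begin{thm}
\label{thm:C}
Let $a$ and $\Phi$ be as in \thmref{thm:A}. There exist a nonnegative smooth
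function $g$, integrable together with all its derivatives, and an
$a$-separated set $\Lam$ with $n_\Lam \le \Phi$, such that the following
holds. If $A$ is a bounded operator of finite rank, and $Q_g A$ vanishes at
all but finitely many points of $\Lam$, then $A=0$.
\end{thm}

Indeed, if the spectrograms of $f$ and $h$ agree on $\Lam$, then
\thmref{thm:C} gives $f \otimes f - h \otimes h = 0$, which means that
$f = ch$ with $|c|=1$.

The plan of the proof is as follows. We add to a window $g_0 \in J$ a small
function $b$ translated by a large distance $D$, a device familiar from
constructions of systems of translates such as \cite{FOSZ14}. Samples taken
near time $D$ then see the operator near the origin through $b$, but they also
see it near time $D$ through the much larger function $g_0$. To separate
the two contributions we sample near $2D, 3D, \dots$ as well. The number of
samples will not depend on $D$, so they can be placed as far away as we like.

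\subsection{}
The finite rank assumption enters only through the next lemma. It is an
elementary relative of the uncertainty principle in \cite{NR10}.

\begin{lem}
\label{lem:up}
Let $\Delta \sbt \R^d$ be compact, and let $Z \sbt \R^{2d}$ be an open set
that meets $\{y\} \times \R^d$ for every $y \in \Delta$. If $A \in \HS$ has
finite rank and $\wt{A} = 0$ a.e.\ on
$Z \cup ((\R^d \setminus \Delta) \times \R^d)$, then $A=0$.
\end{lem}

\begin{proof}
The kernel $k(t,s)$ of $A$ vanishes a.e.\ for $t-s \notin \Delta$. Hence $A$
maps compactly supported functions to compactly supported functions. Their
images form a dense subspace of the range of $A$, and so they fill the
range, which has finite dimension. It follows that $k(t,s) = 0$ for $t$ outside
a fixed compact set. Consequently $\wt{A}(y,\cdot)$ is real-analytic for
a.e.\ $y$. For a.e.\ $y \in \Delta$ it vanishes on a nonempty open set, and
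therefore identically. Thus $\wt{A} = 0$.
\end{proof}

\subsection{}
For a smooth function $g$ we write
$\|g\|_{(m)} := \sum_{|\alpha| \le m} \|\partial^\alpha g\|_{L^1}$.
These norms are translation invariant. We next choose the perturbation $b$.

\begin{lem}
\label{lem:b}
Let $g_0 \in J$ and $m \ge 1$, and let $\K \sbt \HS$ be a weakly compact set
consisting of nonzero operators of finite rank. There is $b \in J$ with
$\|b\|_{(m)} < 1/m$, such that for no $A \in \K$ does $\wt{A}$ vanish a.e.\ on
the set $\{ |W_b| > |W_{g_0}| \}$.
\end{lem}

\begin{proof}
Let $\Delta := \supp(g_0) - \supp(g_0)$. Choose $\beta \in J$ which is
positive on $\supp(g_0)$ and satisfies $\|\beta\|_{(m)} < 1/m$. For a large
number $\nu$, put $\sig := \nu^{-m-1}$ and
\begin{equation}
b_0(t) := \beta(t) \big( 1 + \sig \cos (2\pi \nu t_1)
+ \sig \cos (4\pi \nu t_1) \big).
\end{equation}
Since $\|b_0 - \beta\|_{(m)} = O(1/\nu)$, we have $b_0 \in J$ and
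$\|b_0\|_{(m)} < 1/m$ for all large $\nu$.

The functions $\beta_y(t) := \beta(t) \beta(t-y)$, $y \in \Delta$, form a
bounded set in the Schwartz space. Their integrals are positive and depend
continuously on $y$, so they are at least some $c>0$. Let $\kappa \in \{1,2\}$.
We expand the product $b_0(t) b_0(t-y)$, and use the fact that
$\ft{\beta}_y(\xi) = O(\sig^2)$ for $|\xi| \ge \nu$. This gives
\begin{equation}
\label{eq:wb}
W_{b_0}(y, \kappa \nu e_1) = \sig \cdot
\frac{1 + e^{-2\pi i \kappa \nu y_1}}{2} \int \beta_y + O(\sig^2),
\quad \nu \to \infty,
\end{equation}
uniformly in $y \in \Delta$. As $g_0$ is smooth, we also have
$W_{g_0}(y, \kappa \nu e_1) = O(\sig^2)$ uniformly. The fraction in
\eqref{eq:wb} has modulus $|\cos (\pi \kappa \nu y_1)|$, which is at least
$\frac12$ for one of the two values of $\kappa$. We may thus fix $\nu$ so
large that the open set
\begin{equation}
Z := \{ |W_{b_0}| > |W_{g_0}| + \tfrac14 c \sig \}
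\end{equation}
meets $\{y\} \times \R^d$ for every $y \in \Delta$.

By \lemref{lem:up}, the sets $\K$, $Z$ and $\Delta$ satisfy the assumption of
\lemref{lem:eta}. Let $\eta$ be the function given by that lemma, and let
$b := b_0 + \eps \eta$. If $\eps>0$ is small enough, then
$\|b\|_{(m)} < 1/m$ and $|W_b| > |W_{g_0}|$ on $Z$. On the set
$(Y(\eta) \setminus \Delta) \times \R^d$ we have $W_{g_0} = 0$, while
$W_b \ne 0$ a.e.\ by \eqref{eq:nonzero}. Hence $|W_b| > |W_{g_0}|$ a.e.\ on
$Z \cup ((Y(\eta) \setminus \Delta) \times \R^d)$, and the assertion follows
from the choice of $\eta$.
\end{proof}

\subsection{}
The relevance of the set $\{ |W_b| > |W_{g_0}| \}$ is explained by the
following observation.

\begin{lem}
\label{lem:rec}
Let $g_0, b \in L^2(\R^d)$, and let $A_0, A_1, \dots$ be a bounded sequence
in $\HS$ such that
\begin{equation}
\label{eq:rec}
Q_{g_0} A_n + Q_b A_{n-1} = 0 \quad \text{on } \R^{2d}, \qquad n = 1,2,\dots.
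\end{equation}
Then $\wt{A}_0 = 0$ a.e.\ on the set $\{ |W_b| > |W_{g_0}| \}$.
\end{lem}

\begin{proof}
By \eqref{eq:qft} we have
$\wt{A}_n \overline{W_{g_0}} = - \wt{A}_{n-1} \overline{W_b}$ a.e.
Fix $0<\rho<1$. On the set $\Omega_\rho := \{ |W_{g_0}| < \rho |W_b| \}$ we
get $|\wt{A}_{n-1}| \le \rho |\wt{A}_n|$ a.e., whence
$\|\wt{A}_0\|_{L^2(\Omega_\rho)} \le \rho^n \|A_n\|_{\HS}$ for every $n$.
So $\wt{A}_0 = 0$ a.e.\ on $\Omega_\rho$, and we let $\rho \to 1$.
\end{proof}

\subsection{}
We write $(T_D g)(t) := g(t - D e_1)$ and $e' := (e_1,0) \in \R^{2d}$. If $D$
is an integer, then $T_D$ maps $J$ onto itself. The main step in the proof
of \thmref{thm:C} is the following.

\begin{prop}
\label{prop:main}
Let $g_0$, $m$, $\K$ and $b$ be as in \lemref{lem:b}. There exist a finite
$a$-separated set $M \sbt \R^{2d}$ and positive integers $N$ and $q$ with
the following property. For every positive odd multiple $D$ of $q$, the
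window $g_0 + T_{-D} b$ detects $\K$ on the set
\begin{equation}
\label{eq:group}
\bigcup_{n=1}^{N} (M + n D e').
\end{equation}
\end{prop}

\begin{proof}
Let $\Gam = \Gam^+ \cup \Gam^-$ be given by \propref{prop:landau} with
$\Phi(r)=r$, and put $s(\gam) := \pm 1$ for $\gam \in \Gam^{\pm}$. Enumerate
$\Gam$, and let $M_k$ consist of its first $k$ points. By
\propref{prop:landau}\ref{it:L2}, there is a positive odd integer $q_k$ such
that for every odd multiple $D$ of $q_k$,
\begin{equation}
\label{eq:sign}
e^{-2\pi i D \om_1} = s(\gam), \qquad \gam = (x,\om) \in M_k.
\end{equation}
We claim that $M = M_k$, $N = k$ and $q = q_k$ have the required property for
some $k$.

Suppose that this is false. Then for each $k$ there exist a positive odd
multiple $D_k$ of $q_k$ and an operator $A_k \in \K$ such that, with
$g_k := g_0 + T_{-D_k} b$,
\begin{equation}
\label{eq:vanish}
Q_{g_k} A_k (\gam + n D_k e') = 0, \qquad \gam \in M_k, \quad 1 \le n \le k.
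\end{equation}
A direct computation using \eqref{eq:sign} shows that for
$\gam = (x,\om) \in M_k$,
\begin{equation}
\label{eq:shift}
\pi(\gam + n D_k e') g_k = e^{2\pi i n D_k \om_1}
\big( T_{n D_k} \pi(\gam) g_0 + s(\gam) \, T_{(n-1) D_k} \pi(\gam) b \big).
\end{equation}

Consider the operators $T_{-n D_k} A_k T_{l D_k}$, where $n,l \ge 0$. Their
Hilbert--Schmidt norms are bounded by a constant that depends only on $\K$.
After passing to a subsequence of the indices $k$, we may assume that for all
$n$ and $l$ they converge weakly to operators $A^{n,l}$. The limits obey the
same bound, and $A^{0,0} \in \K$. For $n \ge 1$ define
\begin{align*}
F_n(z) &:= Q_{g_0} A^{n,n}(z) + Q_b A^{n-1,n-1}(z), \\
G_n(z) &:= \ip{A^{n-1,n} \pi(z) g_0}{\pi(z) b}
+ \ip{A^{n,n-1} \pi(z) b}{\pi(z) g_0}.
\end{align*}
We fix $\gam$ and $n$, substitute \eqref{eq:shift} into \eqref{eq:vanish}, and
let $k \to \infty$ along the subsequence. This yields
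\begin{equation}
F_n(\gam) + s(\gam) G_n(\gam) = 0, \qquad \gam \in \Gam, \quad n \ge 1.
\end{equation}
In other words, $F_n + G_n$ vanishes on $\Gam^+$, and $F_n - G_n$ vanishes on
$\Gam^-$. Both functions belong to $\B$ by \lemref{lem:inB}, so both are zero
by \propref{prop:landau}\ref{it:L3}. Hence $F_n = 0$ for every $n \ge 1$.

Thus the bounded sequence $\{A^{n,n}\}$ satisfies \eqref{eq:rec}. By
\lemref{lem:rec}, the transform $\wt{A}$ of the operator $A = A^{0,0} \in \K$
vanishes a.e.\ on $\{ |W_b| > |W_{g_0}| \}$. This contradicts the choice
of $b$.
\end{proof}

\subsection{}
It remains to put the finite sets \eqref{eq:group} together.

\begin{proof}[Proof of \thmref{thm:C}]
The smooth functions for which all the norms $\|\cdot\|_{(m)}$ are finite
form a separable Fr\'echet space. It is continuously embedded in $L^2(\R^d)$,
since $\|g\|_{L^\infty} \le \|g\|_{(d)}$. Let $X$ now denote the closure of
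$J$ in this space, and choose a sequence $\{\varphi_i\} \sbt J$ dense in $X$.

Let $\K'_j$ consist of the operators of rank at most $j$ in the set
\eqref{eq:kj}. An operator $A$ has rank at most $j$ if and only if all the
determinants $\det (\ip{A u_p}{v_{p'}})$ of order $j+1$ vanish, where
$u_p, v_{p'} \in L^2(\R^d)$. This condition is preserved by weak limits, so
$\K'_j$ is weakly compact.

Arrange all the triples $(i,j,m)$ of positive integers in a sequence. For the
$k$'th triple, apply \lemref{lem:b} and \propref{prop:main} with
$g_0 = \varphi_i$ and $\K = \K'_j$. We obtain a function $b$, and a finite set
of the form \eqref{eq:group}, which we call $\Lam_k$. The number $D = D_k$
is still at our disposal. If it is large enough, then $\Lam_k$ is
$a$-separated, and its cardinality $N \cdot \# M$ does not depend on $D_k$.
As $\Phi$ is unbounded, there is $r_k$ with
\begin{equation}
\label{eq:rk}
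\Phi(r_k) \ge \# \Lam_1 + \dots + \# \Lam_k,
\end{equation}
and we may also require that $r_k \ge |\lam| + a$ for all
$\lam \in \Lam_1 \cup \dots \cup \Lam_{k-1}$. We then fix $D_k$ so large that
all the points of $\Lam_k$ have norm greater than $r_k$.

The set $\Lam := \bigcup_k \Lam_k$ is $a$-separated. If the ball of radius $r$
meets $\Lam$, and $k$ is the last index for which it meets $\Lam_k$, then
$r > r_k$, and \eqref{eq:rk} gives $n_\Lam(r) \le \Phi(r_k) \le \Phi(r)$.
Hence $n_\Lam \le \Phi$.

For $j \ge 1$ and a finite set $S \sbt \Lam$, let $G'(j,S)$ consist of those
$g \in X$ which detect $\K'_j$ on $\Lam \setminus S$. This set is open by
\lemref{lem:open}. Now fix $i$. Since the sets $\Lam_k$ are disjoint, for all
large $m$ the set $\Lam_k$ that corresponds to $(i,j,m)$ does not meet $S$.
The associated window $\varphi_i + T_{-D_k} b$ then lies in $G'(j,S)$. These
windows converge to $\varphi_i$ in $X$ as $m \to \infty$, because
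$\|T_{-D_k} b\|_{(m)} < 1/m$. So $G'(j,S)$ is dense in $X$.

By Baire's theorem, some $g \in X$ belongs to all the sets $G'(j,S)$. Every
nonzero operator of finite rank has a scalar multiple in one of the sets
$\K'_j$, and so $g$ and $\Lam$ have the required properties.
\end{proof}


\section{Necessity of the growth condition for mixed states}

Finally we prove \thmref{thm:B}\ref{it:B2}. As in \cite{BOU06}, where
translates in $L^1(\R)$ are considered, the argument combines the
Beurling--Malliavin theorem with Wiener's lemma.

\subsection{}
We first construct functions with a small spectrum that vanish on $\Lam$.

\begin{lem}
\label{lem:small}
Let $\Lam \sbt \R^{2d}$ satisfy $\int_1^\infty n_\Lam(r)^2 r^{-3} dr < \infty$.
For every $\eps>0$ there is a nonzero, real, odd function
$u \in L^1(\R^{2d})$ which is continuous and vanishes on $\Lam$, and such that
$\ft{u}$ is supported in the closed ball of radius $8\eps$ about the origin.
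\end{lem}

\begin{proof}
Since $n_\Lam$ is nondecreasing, the assumption implies that
$n_\Lam(r) = o(r)$ and that $\sum_l 4^{-l} n_\Lam(2^{l+2})^2 < \infty$. We
check that \thmref{thm:bm} applies to the set
$\Sigma := \{ |\lam| : \lam \in \Lam \}$.

Let $\{I_j\}$ be an infinite sequence of disjoint intervals in $[0,\infty)$
with endpoints $\alpha_j < \beta_j$, and suppose that
$\#(\Sigma \cap I_j) \ge c |I_j|$ for some $c>0$. Each interval contains a
point of $\Sigma$, so $\alpha_j \to \infty$. From
$c (\beta_j - \alpha_j) \le n_\Lam(\beta_j) = o(\beta_j)$ we get
$\beta_j \le 2\alpha_j$ for large $j$. Hence, if $l$ is large, the intervals with
$2^l \le \alpha_j < 2^{l+1}$ have total length at most
$c^{-1} n_\Lam(2^{l+2})$. Their contribution to the series \eqref{eq:long} is
at most $c^{-2} 4^{-l} n_\Lam(2^{l+2})^2$. So the sequence is not long.

\thmref{thm:bm} now provides a nonzero function $h$ whose Fourier transform
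vanishes on $\Sigma$. After convolving with a smooth bump, we may assume that $h$
is smooth and supported in $[-2\eps,2\eps]$. The entire function
\begin{equation}
H(w) := \ft{h}(w) \, \ft{h}(-w) \,
\overline{\ft{h}(\overline{w}) \, \ft{h}(-\overline{w})}
\end{equation}
is nonzero and even, vanishes on $\Sigma$, and is real and rapidly decreasing
on $\R$. It satisfies $|H(w)| \le C e^{16 \pi \eps |\Im w|}$.

Define $u(z) := z_1 H(|z|)$, where $z_1, \dots, z_{2d}$ are the coordinates
of $z \in \R^{2d}$. This function is nonzero, real, odd and integrable, and it
vanishes on $\Lam$. Since $H$ is even, $u$ extends to the entire function
$z_1 H(w)$ on $\C^{2d}$, where $w^2 = z_1^2 + \dots + z_{2d}^2$. We have
\[
2 |\Im w|^2 = |w^2| - \operatorname{Re}(w^2)
\le |z|^2 - \operatorname{Re}(w^2) = 2 |\Im z|^2,
\]
and thus $|u(z)| \le C |z| e^{16 \pi \eps |\Im z|}$. The assertion about
$\ft{u}$ follows from the Paley--Wiener theorem \cite[Theorem 7.23]{Rud91}.
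\end{proof}

\subsection{}
We now realize such a function in the form $Q_g A$.

\begin{proof}[Proof of \thmref{thm:B}\ref{it:B2}]
The case $g=0$ is trivial, so we may assume that $\|g\|_{L^2} = 1$. Let
$p(z) := |\ip{\pi(z) g}{g}|^2$. By the orthogonality relations for the
short-time Fourier transform \cite[Section 3.2]{Gro01}, we have
$p \in L^1(\R^{2d})$ and $\int p = 1$. Choose $\eps>0$ such that $\ft{p}$ has no
zeros in the closed ball of radius $8\eps$, and let $u$ be the function from
\lemref{lem:small}.

Wiener's lemma (see \cite[Chapter 1]{RS00}) states that if $u$ and $p$ are
integrable, and $\ft{p}$ has no zeros on the compact support of $\ft{u}$, then
$u = v \ast p$ for some $v \in L^1(\R^{2d})$. As $u$ and $p$ are real, we may take
$v$ real. Since $u$ is odd, $\int v = \int u = 0$. The integral
\begin{equation}
A := \int_{\R^{2d}} v(\zeta) \, \pi(\zeta) g \otimes \pi(\zeta) g \, d\zeta
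\end{equation}
converges in the trace norm, and defines a self-adjoint operator of trace zero.
Moreover,
\begin{equation}
Q_g A(z) = \int v(\zeta) \, |\ip{\pi(z) g}{\pi(\zeta) g}|^2 \, d\zeta
= (v \ast p)(z) = u(z)
\end{equation}
for every $z$, both sides being continuous. So $A \ne 0$, while $Q_g A = 0$ on
$\Lam$. The positive and negative parts of $A$ have the same nonzero trace.
Dividing them by this trace, we obtain two distinct mixed states $A_1, A_2$ with
$Q_g A_1 = Q_g A_2$ on $\Lam$.
\end{proof}


\end{document}
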